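\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rob}{\mathrm{rob}}
\newcommand{\Tot}{\operatorname{Tot}}
\newcommand{\hull}[1]{\langle #1\rangle}
\newcommand{\heading}[1]{\vspace{1ex}\par\noindent{\bf\boldmath #1}}

\title{Robust Satisfiability with an Unbounded\\ Number of Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given a piecewise linear map $f\colon K\to\R^n$ on a finite simplicial complex and $\alpha>0$, the robust satisfiability problem asks whether every continuous map within distance $\alpha$ of $f$ has a root. Franek and Kr\v c\'al solved it in the stable range $\dim K\le 2n-3$, in polynomial time for each fixed $n$. We let $n$ be part of the input and solve it in time $2^{(\dim K-n)^{O(1)}}s^{O(1)}$, where $s$ is the input size. The problem is thus fixed-parameter tractable in $\dim K-n$, and quasi-polynomial on the whole stable range.

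The same bound holds on boxes of any dimension. For even $n$ we obtain polynomial time on every fixed domain, whereas for each odd $n\ge3$ the problem is undecidable on a fixed torus. If only the maximal simplices of $K$ are listed, the problem is coNP-hard in the stable range.
\end{abstract}

\section{Introduction}

A system of equations that comes from measurements is known only up to an error, and a useful certificate of solvability has to survive that error. For $n$ equations in $n$ unknowns, the topological degree provides such certificates. Franek and Kr\v c\'al \cite{FK} treated underdetermined systems by replacing the degree with the extension problem for maps into a sphere.

Following them, we say that $f\colon K\to\R^n$ has an \emph{$\alpha$-robust root} if every continuous $g$ with $\max_K|f-g|\le\alpha$ has a root, and we call the decision problem ROB-SAT. Their main theorem \cite[Theorem 1.2]{FK} says that ROB-SAT for piecewise linear (PL) maps is decidable if $\dim K\le 2n-3$ or $n\le2$, in polynomial time \emph{for each fixed $n$}. The degree of the polynomial is not bounded independently of $n$. For even $n$ the theorem gives decidability in all dimensions, without a time bound. For odd $n\ge3$ and $\dim K\ge2n-2$ they prove undecidability, and they ask what happens when $K$ is a box.

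\heading{Our contribution.} We remove the assumption that $n$ is fixed, and we obtain running times in which the exponent of the input size is an absolute constant. The same algorithm works outside the stable range, at a cost controlled by the cohomology of the domain.

\heading{The computational setting.} As in \cite{FK}, the input consists of the list of all simplices of $K$, the rational values of $f$ on the vertices, and a rational $\alpha>0$. The map $f$ is linear on each simplex. We write
\[
s=\text{the input size},\qquad m=\dim K,\qquad k=m-n+3 .
\]
Up to the additive constant, $k$ is the expected dimension of the solution set. Note that $2^m\le s$. We assume $m\ge n\ge3$: there are no robust roots if $m<n$, and the cases $n\le 2$ reduce to linear algebra \cite{FK}.

The norm enters only through tests $\min_\sigma|f|\ge\alpha$ for simplices $\sigma\in K$. For the $\ell_1$, $\ell_2$ and $\ell_\infty$ norms these take polynomial time, by linear or convex quadratic programming. For other norms we assume an oracle for them. All constants hidden in $O(\cdot)$ are absolute.

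\heading{The algorithmic results.}

\begin{theorem}\label{t:stable}
There is an algorithm that decides ROB-SAT for all PL maps $f\colon K\to\R^n$ with $\dim K\le2n-3$ in time $2^{O(k^{12})}s^{O(1)}$.
\end{theorem}

The exponent $12$ has not been optimized. Since $k,n\le m\le\log_2s$, we get the following.

\begin{corollary}
In the range $\dim K\le 2n-3$, ROB-SAT can be decided
\begin{enumerate}
\item for each fixed $n$, in polynomial time of degree independent of $n$;
\item in polynomial time, with $n$ in the input, if $\dim K\le n+n^{1/12}$;
\item in time $2^{O(\log^{12}s)}$ with no further restriction.
\end{enumerate}
\end{corollary}

To go beyond the stable range, let $\beta$ be the sum, over $j\ge n-1$, of the minimal numbers of generators of the groups $H^j(K;\Z)$. Put $\tau=1$ for even $n$ and $\tau=|H^{n-1}(K;\Z)|$ for odd $n$.

\begin{theorem}\label{t:domain}
If $n$ is even or $H^{n-1}(K;\Z)$ is finite, then ROB-SAT can be decided, for $K$ of any dimension, in time
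\[
\tau\cdot2^{\beta\,2^{O(k)}}\cdot2^{O(k^{12})}s^{O(1)} .
\]
In particular, on boxes and all other contractible domains the time is $2^{O(k^{12})}s^{O(1)}$.
\end{theorem}

The numbers $\beta$ and $\tau$ do not depend on the triangulation. So for even $n$ the problem is polynomial on the triangulations of any fixed polyhedron. The \emph{robustness} $\rob(f)$, the largest $\alpha$ for which $f$ has an $\alpha$-robust root, is one of the numbers $\min_\sigma|f|$ whenever $f$ has a root \cite{FK}. It can therefore be computed within the bounds of both theorems.

\heading{Intractability.} If $K$ is given only by its maximal simplices, listing all faces costs a factor $2^{O(m)}$, and Theorem~\ref{t:stable} gives the time $2^{m^{O(1)}}s^{O(1)}$. For that encoding an exponential factor cannot be avoided under the Exponential Time Hypothesis (ETH).

\begin{theorem}\label{t:hard}
Use the max-norm, and let $K$ be a single simplex of dimension $m=2n-3$, given by its list of vertices. Then ROB-SAT is coNP-hard. Under ETH it cannot be decided in time $2^{o(m)}s^{O(1)}$.
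\end{theorem}

The hypothesis of Theorem~\ref{t:domain} cannot be dropped even if the domain is fixed.

\begin{theorem}\label{t:torus}
For every odd $n\ge3$ there is $m$ such that ROB-SAT is undecidable for PL maps into $\R^n$ on triangulations of the torus $(S^1)^m$.
\end{theorem}

\heading{Related work.} Computing with Postnikov towers goes back to Brown \cite{Brown}. The algorithm of \cite{FK} rests on the work of \v Cadek et al.\ \cite{allmaps,polypost}, which is polynomial in fixed dimension. For a variable target space, computing homotopy groups is W[1]-hard in the dimension \cite{Mat}, so a uniform exponent cannot be expected from that general machinery. Franek, Kr\v c\'al and Wagner \cite{FKW} give explicit algorithms for the first two obstructions. They also cover $n=3$ on the $4$-cube, and remark that other fixed $4$-dimensional domains can be handled.

Several of our ingredients come from earlier papers. Vok\v r\'\i nek \cite{Vok} proved that extension into odd spheres is decidable by letting sufficiently divisible classes act on the Postnikov stages, and Manin \cite{Manin} generalized this to rational H-spaces. Neither gives a time bound. Our reduction modulo $M$ is a quantitative form of this idea. Lifting homotopies with the help of polycyclic groups is due to Filakovsk\'y and Vok\v r\'\i nek \cite{FV}. For \emph{fixed} $m$, polynomial time on boxes can already be deduced from their theorem, because a map extends over a contractible complex exactly when it is null-homotopic. The passage to a map into $S^n$ in the stable range is classical, and is used for zero sets in \cite{FKpers}.

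Our main tool is a construction of small subcomplexes of the Postnikov stages, called hulls, that contain a given simplex and carry all the homology we need. They take the place of effective homology.

\heading{Open problems.} We have not proved that ROB-SAT is polynomial on the whole stable range when all simplices are listed. It would suffice to replace the time $m^{O(k^{11})}$ in Theorem~\ref{t:tower} by $2^{O(m)}$. Our construction loses a factor exponential in $k$ at each of about $k$ stages, so more careful counting will not achieve this. On the other hand, by Theorem~\ref{t:stable} the problem is neither NP-hard nor coNP-hard, unless all of NP can be solved in quasi-polynomial time.

\section{Topological preliminaries}

We use simplicial sets and obstruction theory as in \cite{May,Spanier}. A simplicial complex becomes a simplicial set once its vertices are ordered. An \emph{operator} is a nondecreasing map $\theta\colon[r]\to[q]=\{0,\dots,q\}$; it takes a $q$-simplex $x$ to an $r$-simplex $\theta^*x$. Cochains are normalized, and homology is integral unless stated otherwise. Linear systems over finitely generated abelian groups, and hence kernels and homology groups, are handled in polynomial time \cite{KB}.

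The target will be the sphere $S=\Delta^d/\partial\Delta^d$, and the domain will have dimension $m>d\ge2$. We put
\[
\ell=m+1,\qquad k=m-d+2,\qquad e=(k!)^{3k}.
\]
For $d=n-1$ this is the previous $k$.

\heading{Principal fibrations.} The $q$-simplices of $K(\pi,i)$ are the cocycles in $Z^i(\Delta^q;\pi)$. For $\kappa\in Z^{i+1}(Y;\pi)$, let $Y[\kappa]$ have as $q$-simplices the pairs $(x,c)$ with $x\in Y_q$, $c\in C^i(\Delta^q;\pi)$ and $\delta c=x^*\kappa$. This is a principal $K(\pi,i)$-fibration over $Y$. The lifts of a simplicial map $g\colon X\to Y$ are the solutions $c\in C^i(X;\pi)$ of the linear system $\delta c=g^*\kappa$. Solutions that differ by a coboundary are homotopic over $g$.

\heading{Paths.} Let $Y$ be a Kan complex. A \emph{path} between maps $g_0,g_1\colon A\to Y$ is a homotopy $A\times\Delta^1\to Y$, taken up to homotopy with fixed ends. Paths form a groupoid. Given lifts $(g_0,c_0)$ and $(g_1,c_1)$ to $Y[\kappa]$, a homotopy $H$ from $g_0$ to $g_1$ lifts to a homotopy between them if and only if
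\[
o(H)=\bigl[c_1-c_0-\textstyle\int H^*\kappa\bigr]\in H^i(A;\pi)
\]
vanishes. Here $\int$ is dual to the prism operator. The class $o(H)$ depends only on the path and is additive under composition. The loops in $Y[\kappa]$ that project to the trivial loop form an abelian normal subgroup. These \emph{vertical} loops are represented by the cocycles in $Z^i(A\times\Delta^1,A\times\partial\Delta^1;\pi)$, and they compose by addition.

\heading{The tower of a sphere.} For odd $d$ let $B=K(\Z,d)$ and $D=d$. For even $d$ let $B=K(\Z,d)[\iota\smile\iota]$, where $\iota$ is the fundamental cocycle, and $D=2d-1$. In both cases we write a map into $B$ as a pair of integral cochains
\[
(u,v),\qquad \deg u=d,\quad\deg v=D,\quad\delta u=0,\quad\delta v=u\smile u,
\]
with the convention that $u=0$ for odd $d$. The fundamental cocycle of $S$ embeds $S$ in $B$.

Let $B^M$ be the same construction with coefficients $\Z/M$. Reduction $B\to B^M$ is a Kan fibration, since a simplex is acyclic relative to a horn. Its fiber $F^M$ consists of the pairs $(u,v)$ divisible by $M$.

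We recall the step of the Moore--Postnikov construction \cite[Chapter 8]{Spanier}.

\begin{lemma}\label{l:post}
Let $(P,S)$ be $i$-connected, $i>d$. Then $H_i(P)=0$ and $H_{i+1}(P)\cong\pi_{i+1}(P,S)$. If $\kappa\in Z^{i+1}(P;\pi)$ induces an isomorphism $H_{i+1}(P)\to\pi$, then $(P[\kappa],S)$ is $(i+1)$-connected and has the same homotopy groups as $(P,S)$ in degrees above $i+1$.
\end{lemma}

\begin{lemma}\label{l:groups}
The pair $(B,S)$ is $(d+1)$-connected. For $d<i<m$, the group $\Pi_i=\pi_{i+1}(B,S)$ is annihilated by $e$, and $\log|\Pi_i|\le2^{O(k)}$.
\end{lemma}

\begin{proof}
The map $\pi_*(S)\to\pi_*(B)$ is an isomorphism in degree $d$. For even $d$ it is the Hopf invariant in degree $2d-1$, whose image has index at most $2$, and index $1$ if $d=2$. This gives the connectivity. By Serre's finiteness theorem, $\Pi_i$ is an extension of the torsion of $\pi_i(S^d)$ by a group of order at most $2$.

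Put $j=i-d\le k-3$. By another theorem of Serre, $p$-torsion occurs only if $2p-3\le j$, so $p\le k$. By Freudenthal's theorem we may assume $d\le j+2$ when bounding it. For odd $a$, the $p$-torsion of $\pi_{a+j}(S^a)$ is annihilated by $p^{a-1}$ \cite{James,Toda} and has order at most $p^{2^{j+1}}$ \cite{Henn,Boyde}. For even $d$, apply these bounds to the outer terms of James's exact sequence $\pi_{i-1}(S^{d-1})\to\pi_i(S^d)\to\pi_i(S^{2d-1})$, whose first term is finite. In all cases the $p$-torsion is annihilated by $p^{3(k-1)}$ and has order at most $p^{2^{k}}$.
\end{proof}

\section{Tractability}

\heading{Reduction to the extension problem.} The reduction in \cite{FK} subdivides $K$ repeatedly, which is too expensive when $n$ grows. We first show that no subdivision is needed.

\begin{lemma}\label{l:criterion}
Let $A\subseteq K$ consist of the simplices $\sigma$ with $\min_\sigma|f|\ge\alpha$. Then $f$ has an $\alpha$-robust root if and only if $f|_A$ has no extension $K\to\R^n\setminus\{0\}$.
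\end{lemma}

\begin{proof}
By \cite[Lemma 3.3]{FK}, there is no $\alpha$-robust root exactly when the restriction of $f$ to $\{|f|=\alpha\}$ extends without zeros over $\{|f|\le\alpha\}$. Equivalently, the restriction to $C=\{|f|\ge\alpha\}$ extends without zeros over $K$. By Borsuk's homotopy extension theorem, it suffices to show that $C$ deformation retracts to $A$.

Treat the simplices $\sigma\notin A$ in order of decreasing dimension. Each has a relative interior point $x_\sigma$ with $|f(x_\sigma)|<\alpha$. Push $C\cap\sigma$ radially from $x_\sigma$ into $\partial\sigma$. The points stay in $C$, because $|f|$ is convex on $\sigma$.
\end{proof}

\heading{Hulls.} Even with finite coefficients, $K(\pi,i)$ can have doubly exponentially many simplices of dimension at most $\ell$. We will work in much smaller pieces of it. Observe that for $j\le\ell$ the group $H_j(Y,W)$ depends only on the simplices of $W$ of dimension at most $\ell$. We identify a set of such simplices with the simplicial subset it generates.

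\begin{definition}
We call $W\subseteq Y$ \emph{ample} if $H_j(Y,W)=0$ for all $j\le\ell$. A \emph{hull system of width $L$} on $Y$ assigns to each simplex $x$ of dimension at most $\ell$ a set $\hull x\ni x$ of at most $L$ such simplices, closed under operators between these dimensions, so that
\begin{itemize}
\item $y\in\hull x$ implies $\hull y\subseteq\hull x$, and
\item every nonempty union of hulls is ample.
\end{itemize}
\end{definition}

We will repeatedly use the following count:
\begin{equation}\label{e:count}
\text{only $m^{O(k)}$ operators $[r]\to[q]$ with $r,q\le\ell$ take at least $d$ values.}
\end{equation}
Indeed, such an operator omits at most $k$ values and repeats at most $k$ times.

We begin with a form of the Eilenberg--Zilber theorem. Let $Y=Y_1\times\dots\times Y_T$, where each factor has a single vertex. A coordinate of a simplex is \emph{trivial} if it is a degeneracy of that vertex. A \emph{staircase move} takes an $r$-simplex $(y_1,\dots,y_T)$ to $(\theta_1^*y_1,\dots,\theta_T^*y_T)$, where $\theta_1\le\dots\le\theta_T$ are pointwise ordered operators $[r']\to[r]$. Operators are staircase moves, and a composite of staircase moves is a staircase move. For given $r$ and $r'$ there are at most $(T+1)^{r(r'+1)}$ moves.

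\begin{lemma}\label{l:stair}
Let $W\subseteq Y$ be closed under staircase moves between dimensions at most $k$. Suppose that in these dimensions it contains all simplices with at most $k$ nontrivial coordinates. Then $H_j(Y,W)=0$ for $j\le k$.
\end{lemma}

\begin{proof}
Let $U_r\subseteq(\Delta^r)^T$ consist of the tuples $\theta_1\le\dots\le\theta_T$. It is the nerve of a poset with a least element, so it is acyclic. Let $U'_r=U'([0,r],T)\subseteq U_r$ be defined by $\max\theta_t\le\min\theta_{t+1}$ for all $t$. It is the union, over $0\le a\le r$, of the pieces $\Delta^{[0,a]}\times U'([a,r],T-1)$. The piece with index $a+1$ meets the union of the earlier ones in $\Delta^{[0,a]}\times U'([a+1,r],T-1)$. So $U'_r$ is acyclic, by induction on $T$ and the Mayer--Vietoris sequence. In a simplex of $U'_r$, at most $r$ of the $\theta_t$ are nonconstant.

Both $U_r$ and $U'_r$ are functorial in $[r]$. On unnormalized chains, acyclic models give a natural chain map $C_*(\Delta^r)\to C_*(U'_r)$ and a natural homotopy, with values in $C_*(U_r)$, between it and the diagonal. An $r$-simplex $y$ of $Y$ defines a map $(\Delta^r)^T\to Y$. Pushing forward, we obtain $\phi$ and $h$ on $C_*(Y)$ with $\mathrm{id}-\phi=\partial h+h\partial$. Here $h(y)$ is a combination of staircase moves of $y$, and $\phi(y)$ is a combination of simplices with at most $r$ nontrivial coordinates. If $z$ is a relative $j$-cycle and $j\le k$, then $z-\partial hz=\phi z+h\partial z$ lies in $W$.
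\end{proof}

Call a finite abelian group \emph{small} if it is given as a sum of $2^{O(k)}$ cyclic groups of order $k^{O(k^5)}$.

\begin{lemma}\label{l:EM}
For small $\pi$ and $i\ge d$, the space $K(\pi,i)$ has a hull system of width $m^{O(k^8)}$, and a hull can be listed in time $m^{O(k^8)}$.
\end{lemma}

\begin{proof}
Let $V=K(\pi,i-1)$. By the Dold--Kan correspondence, $V_q$ is a sum of copies of $\pi$ indexed by the surjective operators $\eta\colon[q]\to[i-1]$. An operator $\theta$ maps the copy $\eta$ identically to the copy $\eta\theta$ if $\eta\theta$ is surjective, and to zero otherwise. Order the cyclic summands of $V_q$ first lexicographically by $\eta$, and then by the summand of $\pi$. For $q\le\ell$ there are $T\le m^{O(k)}$ of them, by \eqref{e:count}. A degeneracy operator maps the summands injectively and preserves their order.

Let $N$ be the bisimplicial set whose row $N_{\bullet,q}$ is the nerve of the group $V_q$, so that $N_{r,q}=V_q^r$. Each row is an ordered product of nerves of cyclic groups. Operators acting on $q$ are called vertical. The Artin--Mazur total simplicial set $\Tot N$ has as $q$-simplices the tuples $(x_0,\dots,x_q)$, $x_r\in N_{r,q-r}$, in which the $0$th vertical face of $x_r$ is the last horizontal face of $x_{r+1}$. We use two facts about it \cite{CR,Stevenson,May}. For every bisimplicial set, the natural map from the diagonal to $\Tot$ is a weak equivalence. Moreover, $\Tot N\cong\overline WV\cong K(\pi,i)$ as simplicial abelian groups. This isomorphism is determined by dimension $i$ through degeneracies, so it is computed by linear algebra.

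Consider sets $R$ of bisimplices with $r\le k$ and $q\le\ell$. Call $R$ \emph{closed} if, within this range, it is closed under vertical operators and under staircase moves in the rows, and it contains all bisimplices with at most $k$ nontrivial coordinates. Rows with $q<d-1$ are points. Lemma~\ref{l:stair} therefore gives $H_r(N_{\bullet,q},R_{\bullet,q})=0$ whenever $r+q\le\ell$. By the spectral sequence of a bisimplicial set, the pair of diagonals has no homology in degrees at most $\ell$. Hence $\Tot R$ is ample.

Intersections of closed sets are closed, and $\Tot$ preserves intersections. By induction and the exact sequence
\[
H_j(Y,W)\oplus H_j(Y,W')\to H_j(Y,W\cup W')\to H_{j-1}(Y,W\cap W'),
\]
with $Y=\Tot N$, nonempty unions of the sets $\Tot R$ are ample too.

For $x=(x_0,\dots,x_q)$ with $q\le\ell$, the components with $r>k$ are zero. Let $R(x)$ be the least closed set containing the other components, and let $\hull x$ be $\Tot R(x)$ in dimensions at most $\ell$. This is a hull system, and $|\hull x|\le(\ell+1)|R(x)|^{k+1}$.

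It remains to bound $|R(x)|$. The bisimplices with at most $k$ nontrivial coordinates form a closed set of size $m^{O(k^7)}$. Every other element of $R(x)$ is reached from some $x_r$ by staircase moves and vertical operators. Vertical degeneracies can be postponed to the end of such a sequence. They pass vertical faces by the simplicial identities, and they pass staircase moves because they preserve the order of coordinates. What precedes them is an alternating sequence of staircase moves and vertical faces, and more than $k$ faces give zero. This yields at most
\[
\bigl(m\,(T+1)^{O(k^2)}\bigr)^{k+1}m^{O(k)}=m^{O(k^4)}
\]
elements. Both $R(x)$ and $\hull x$ can be listed by following these descriptions.
\end{proof}

\begin{lemma}\label{l:fibration}
Let $Y$ have one simplex in each dimension below $d$, and a hull system of width $L$. Let $\kappa\in Z^{i+1}(Y;\pi)$, where $\pi$ is small and $i\ge d$. Then $Y[\kappa]$ has a hull system of width $L'=L\,m^{O(k^9)}$. A hull is listed with $(L')^{O(1)}$ steps, evaluations of $\kappa$, and listings of hulls in $Y$.
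\end{lemma}

\begin{proof}
For each nondegenerate simplex $b$ of $Y$ fix a lift $\tilde b=(b,c)$, where $c$ is obtained from $b^*\kappa$ by coning from the vertex $0$. Every simplex of $Y[\kappa]$ is uniquely of the form $z=\eta^*\tilde b+y$, with $b$ nondegenerate, $\eta$ a surjective operator and $y$ a simplex of $K(\pi,i)$. Call $b$ the \emph{base} and $y$ the \emph{offset} of $z$. In dimensions at most $\ell$, allow moves from $z$ to
\begin{enumerate}
\item[(a)] $\theta^*z$, for any operator $\theta$;
\item[(b)] $\eta'^*\tilde b+y'$, for any $y'\in\hull y$ and any surjection $\eta'$ of matching dimension;
\item[(c)] $\tilde b'$, for any nondegenerate $b'\in\hull b$.
\end{enumerate}
Let $\hull z$ be the set of simplices reachable from $z$. The first axiom is clear.

All bases reached lie in $\hull b$. So every element of $\hull z$ is reached by moves (a) and (b) alone, from $z$ or from one of at most $L$ simplices $\tilde b'$. A move (a) either is a move (b) or lowers the dimension of the base. Consecutive moves (b) combine into one. The dimension of a base is $0$ or lies in $[d,\ell]$, which leaves $k+1$ values. An operator with fewer than $d$ values yields a degeneracy of the vertex. Thus \eqref{e:count} and Lemma~\ref{l:EM} bound the number of results of a move (a) or (b) by $m^{O(k^8)}$. This gives the width, and a graph search lists $\hull z$.

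Now let $W$ be a nonempty set closed under the moves. Its image $\overline W\subseteq Y$ is a union of hulls, hence ample. Let $E\subseteq Y[\kappa]$ be the preimage of $\overline W$. As $Y$ is simply connected, the Serre spectral sequence gives $H_j(Y[\kappa],E)=0$ for $j\le\ell$.

For a nondegenerate $q$-simplex $b\in\overline W$, let $W_b$ be the union of the hulls of all offsets of simplices of $W$ with base $b$. It is ample. By (b), the simplices of $W$ with base $b$ are exactly the $\eta^*\tilde b+y$ with $y\in W_b$. Filter the unnormalized chains of $(E,W)$ by the dimension of the base. In degree $j\le\ell$, the summand of the graded complex that belongs to $b$ has homology
\[
H_j\bigl((K(\pi,i),W_b)\times(\Delta^q,\partial\Delta^q)\bigr)\cong H_{j-q}(K(\pi,i),W_b)=0 .
\]
Hence $H_j(E,W)=0$ for $j\le\ell$, and $W$ is ample.
\end{proof}

If $Y$ has a single vertex, call its hull $O$ the \emph{core}. It lies in every hull. The inclusion $O\subseteq Y$ is an isomorphism on homology in degrees at most $m$, with any coefficients.

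\begin{lemma}\label{l:rho}
For $Y$ as in Lemma~\ref{l:fibration} and $j\le m$, there are homomorphisms of normalized chains $\rho\colon C_j(Y;\Z/e)\to C_j(O;\Z/e)$ that take each cycle to a homologous cycle. The value on a simplex is computed with $(Lm^k)^{O(1)}$ steps and listings of hulls.
\end{lemma}

\begin{proof}
By induction on $j=\dim x$, choose $\rho(x)\in C_j(O;\Z/e)$ and $h(x)\in C_{j+1}(\hull x;\Z/e)$ with
\[
x-h(\partial x)=\rho(x)+\partial h(x).
\]
The left side is a chain of $\hull x$, and its boundary $\rho(\partial x)$ lies in $O$. Since $\hull x$ and $O$ are both ample, $H_j(\hull x,O;\Z/e)=0$, so a solution exists. Take the one returned by a fixed deterministic solver; it then depends on $x$ only. The recursion visits the $m^{O(k)}$ nondegenerate faces of $x$. For a cycle $z$ we get $z=\rho(z)+\partial h(z)$.
\end{proof}

\heading{A tower with finite coefficients.} The space $B$ has infinite homotopy groups, so the preceding lemmas do not apply to it. We use $B^M$ instead. This creates extra homology, but the extra classes can be recognized by increasing $M$ in a controlled way.

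Let $Q\to B^M$ be a tower of principal fibrations with fibers $K(\pi,i)$, $i>d$. Let $P$ be its pullback to $B$. For a multiple $N$ of $M$, let $Q^N$ be its pullback to $B^N$. We write $H_*(Q^N,P)$ for the relative homology of the map $P\to Q^N$.

\begin{lemma}\label{l:pro}
Let $r=k(k+1)$. For $j\le\ell$, the map $H_j(Q^{Ne^r},P;\Z/e)\to H_j(Q^N,P;\Z/e)$ is zero.
\end{lemma}

\begin{proof}
First take coefficients $\Z/p$, with $p$ prime. For $a\ge2$, the mod $p$ cohomology of $K(\Z,a)$ is generated by the fundamental class under products and Steenrod operations \cite{Serre,Cartan}. So the inclusion $K(pN\Z,a)\subseteq K(N\Z,a)$, which is multiplication by $p$, is zero on reduced homology.

The space $F^N$ is either $K(N\Z,d)$ or a fibration over it with fiber $K(N\Z,D)$. Hence $F^{pN}\subseteq F^N$ is zero on the $E^2$ page of the Serre spectral sequence, except in degree $0$. A map that is zero on $E^\infty$ strictly lowers the filtration. In degrees at most $\ell$, only the $k+1$ filtration indices $0,d,\dots,\ell$ occur. Thus $F^{Np^{k+1}}\subseteq F^N$ is zero on reduced homology in these degrees.

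Next, $P\to Q^N$ is a fibration with fiber $F^N$ over a simply connected base. There is a natural spectral sequence
\[
E^2_{a,b}=H_a\bigl(Q^N;\widetilde H_{b-1}(F^N;\Z/p)\bigr)\ \Longrightarrow\ H_{a+b}(Q^N,P;\Z/p).
\]
As $F^N$ is $(d-1)$-connected, at most $k$ indices $a$ occur in total degree $j\le\ell$. The same argument shows that the map from level $Np^r$ to level $N$ is zero on $H_j$.

Finally, use induction on the number of prime factors of the modulus, and the exact sequence of $0\to\Z/p\to\Z/e\to\Z/(e/p)\to0$. A class at level $Ne^r$ has zero reduction modulo $e/p$ at level $Np^r$. There it comes from a class with coefficients $\Z/p$, so it vanishes at level $N$.
\end{proof}

\begin{theorem}\label{t:tower}
Given $d$ and $m$, one can compute in time $m^{O(k^{11})}$ an integer $M=k^{O(k^5)}$ and a description of a tower
\[
Q_d=B^M,\qquad Q_i=Q_{i-1}[\kappa_i],\qquad\kappa_i\in Z^{i+1}(Q_{i-1};\Pi_i)\qquad(d<i<m)
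\]
with the following properties. Each $\kappa_i$ is evaluated on a simplex in time $m^{O(k^{11})}$. For $Q=Q_{m-1}$ and $P=B\times_{B^M}Q$, the pair $(P,S)$ is $m$-connected.
\end{theorem}

\begin{proof}
Start with $M=e$ and $Q=B^M$. Suppose that we have built $Q\to B^M$ so that its pullback $P$ is the stage of the Moore--Postnikov tower of $S\subseteq B$ for which $(P,S)$ is $i$-connected, where $d<i<m$. Write $\mathcal H=H_{i+1}(\,\cdot\,;\Z/e)$. Lemmas~\ref{l:post} and~\ref{l:groups} and universal coefficients give
\[
\Pi_i\cong H_{i+1}(P)\cong\mathcal H(P).
\]

Put $Q'=Q^{Me^r}$ and $Q''=Q^{Me^{2r}}$, and consider the exact sequence
\[
H_{i+2}(Q',P;\Z/e)\to\mathcal H(P)\to\mathcal H(Q')\to\mathcal H(Q',P).
\]
The first map factors through $H_{i+2}(Q,P;\Z/e)$, so it is zero by Lemma~\ref{l:pro}. By the same lemma, the image of $\mathcal H(Q'')$ in $\mathcal H(Q')$ is killed by the last map. This image also contains the image of $\mathcal H(P)$. Therefore $H_{i+1}(P)$ maps isomorphically onto
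\[
\pi=\operatorname{im}\bigl(\mathcal H(Q'')\to\mathcal H(Q')\bigr).
\]

Lemma~\ref{l:fibration}, applied repeatedly starting from a point, gives hull systems on $Q'$ and $Q''$. Denote their cores by $O',O''$ and the maps of Lemma~\ref{l:rho} by $\rho',\rho''$. We compute $\pi\subseteq\mathcal H(O')$ by mapping cycles of $O''$ to $Q'$ and applying $\rho'$. In the same way we compute the natural homomorphism from the integral $(i+1)$-cycles of $O''$ to $\pi$. The cycles are a direct summand of the chains, so it extends to a cocycle $\kappa^0\in Z^{i+1}(O'';\pi)$.

Put $\kappa_i=\kappa^0\circ\rho''$, which makes sense because $e\pi=0$. As $\mathcal H(O'')\to\mathcal H(Q'')$ is injective, $\rho''$ takes boundaries to boundaries of $O''$. So $\kappa_i$ is a cocycle, and it induces the natural map $H_{i+1}(Q'')\to\pi$. Its pullback to $P$ therefore satisfies the hypothesis of Lemma~\ref{l:post}. Replace $M$ by $Me^{2r}$ and $Q$ by $Q''[\kappa_i]$, and continue. Earlier cocycles are evaluated by first reducing to the modulus at which they were defined.

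There are at most $k$ principal fibrations, counting those that build $B^M$. So $M\le e^{O(k^3)}=k^{O(k^5)}$, all coefficient groups are small, and all widths are at most $L=m^{O(k^{10})}$. By Lemmas~\ref{l:fibration} and~\ref{l:rho}, each stage multiplies the time for listing a hull or evaluating a cocycle by at most $L^{O(1)}$. The total is $L^{O(k)}=m^{O(k^{11})}$.
\end{proof}

\heading{The algorithm.} Both algorithmic theorems follow from the next lemma. In it, $\beta$ and $\tau$ are defined as in the introduction, with $n-1=d$.

\begin{lemma}\label{l:ext}
Let $A\subseteq K$ be simplicial complexes, $\dim K=m>d\ge2$, and let $f\colon A\to\R^{d+1}\setminus\{0\}$ be a rational PL map. Assume that $d$ is odd or $H^d(K;\Z)$ is finite. Whether $f$ extends to a map $K\to\R^{d+1}\setminus\{0\}$ can be decided in time $\tau\,2^{\beta2^{O(k)}}2^{O(k^{12})}s^{O(1)}$.
\end{lemma}

\begin{proof}
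Take $M$, $Q$ and $P$ from Theorem~\ref{t:tower}. A simplicial map into the Kan complex $P$ is a tuple of cochains $(u,v,c_{d+1},\dots,c_{m-1})$. Each of them satisfies a linear system once the earlier ones are known. The systems for the $c_i$ depend on $(u,v)$ only modulo $M$. So for $g\colon K\to P$ and $w\in Z^D(K;\Z)$, adding $Mw$ to $v$ gives a map $g+Mw$ with the same projection to $Q$.

\emph{Step 1: replacing $f$ by a simplicial map.} Let $a_0,\dots,a_{d+1}\in\R^{d+1}$ be the vertices of a rational simplex with $0$ in its interior, and let $\Sigma$ be its boundary. Let $A'$ be the abstract complex of all disjoint unions $\sigma\sqcup\omega$ with $\sigma\in A\cup\{\emptyset\}$, $\omega\subseteq\{a_0,\dots,a_{d+1}\}$ and $0\notin\operatorname{conv}(f(\sigma)\cup\omega)$. It contains $A$ and $\Sigma$, has $O(s^2)$ simplices, and is found by linear programming.

Fix $\sigma\ne\emptyset$. The linear functionals positive on $f(\sigma)$ form a nonempty open convex cone. It is covered by the half-spaces of functionals positive on $a_0,\dots,a_{d+1}$, respectively. The sets $\omega$ with $\sigma\sqcup\omega\in A'$ form the nerve of this cover, which is contractible. Filtering by $\dim\sigma$, we get $H_*(A',\Sigma)=0$.

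Thus a simplicial map $\Sigma\to S\subseteq P$ of degree one extends over $A'$, and all its extensions are homotopic. We compute one extension, a cochain at a time, and call its restriction $\varphi\colon A\to P$. Another extension is the composite of the evident PL map $A'\to\R^{d+1}\setminus\{0\}$, radial projection to $\Sigma$, and $\Sigma\to S$. So $\varphi$ represents $f$. Since $(P,S)$ is $m$-connected, $f$ extends over $K$ if and only if $\varphi$ is homotopic to the restriction of a simplicial map $K\to P$.

\emph{Step 2: a list of candidates.} Enumerate maps $g\colon K\to P$ as follows. For even $d$, take one $u$ from each cohomology class. Take one solution $v$ from each class modulo coboundaries and $MZ^D(K;\Z)$. Then take, successively, one solution $c_i$ from each class modulo coboundaries. By homotopy lifting, every map $K\to P$ is homotopic to some $g+Mw$ with $g$ in the list. By universal coefficients, the length of the list is at most
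\[
\tau\,M^\beta\prod_i|H^i(K;\Pi_i)|\le\tau\,2^{\beta2^{O(k)}}.
\]
It remains to decide, for a given $g$, whether $\varphi$ is homotopic to $(g+Mw)|_A$ for some $w$. From now on all maps are restricted to $A$, and subscripts denote projections.

Call a path in $B^M$ \emph{admissible} if it is the reduction of a path in $B$ from $\varphi_B$ to some $g_B+Mw$. Since $P=B\times_{B^M}Q$ and $Q\to B^M$ is a fibration, we have to decide whether some admissible path lifts to a path from $\varphi_Q$ to $g_Q$. Translation by $Mw$ does not affect reductions. Hence the reductions of paths from $g_B$ to the maps $g_B+Mw$ form a group $G$ of loops, and the admissible paths, if there are any, form a coset $\gamma G$.

We store such a coset by a homotopy representing $\gamma$ and a \emph{polycyclic sequence} $x_1,\dots,x_t$ of loops. This means that $G=G_1$ and $G_{j+1}$ is normal in $G_j$, where $G_j$ is generated by $x_j,\dots,x_t$.

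\emph{Step 3: the admissible paths.} The space $B$ is a principal $K(\Z,D)$-fibration over $B_0$, which is $K(\Z,d)$ or a point. Let $J\subseteq H^D(A;\Z)$ be $M$ times the image of $H^D(K;\Z)$. A path $U$ in $B_0$ lifts to a path from $\varphi_B$ to some $g_B+Mw$ exactly when $o(U)\in J$. The loops in $B_0$ are represented by a lattice of cocycles, on which $o$ is a homomorphism. So integer linear algebra decides whether such a $U$ exists. If it does not, we discard $g$. Otherwise we lift $U$ and reduce modulo $M$ to obtain $\gamma$.

Similarly, we find generators of the abelian group of loops $U$ with $o(U)\in J$, lift them to paths from $g_B$ to maps $g_B+Mw$, and reduce. The reductions of paths that are constant in $B_0$ form an abelian normal subgroup $G'$ of $G$, and the loops just found generate the abelian quotient $G/G'$. The group $G'$ is the image of the lattice of cocycles in $Z^D(A\times\Delta^1;\Z)$ that restrict to $0$ at the first end and to some $Mw|_A$ at the second. Appending generators of this lattice gives a polycyclic sequence for $G$, of length $s^{O(1)}$.

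\emph{Step 4: lifting the coset.} Suppose that $\gamma G$ is the set of paths in $Q_{i-1}$, between the projections of $\varphi$ and $g$, that lie over admissible paths. Those that lift to $Q_i$ are the zeros of the obstruction $o$, which takes values in the finite group $H^i(A;\Pi_i)$. Choose a composition series $\Gamma_0\supset\Gamma_1\supset\dots\supset0$ of this group. Its length is at most $s\,2^{O(k)}$, and its quotients have prime orders $p\le k$.

Suppose that the coset has been cut down so that $o(\gamma)$ and $o(G)$ lie in $\Gamma_a$. Let $\chi$ be $o$ modulo $\Gamma_{a+1}$, with values in $\Z/p$. If $\chi(G)=0$, discard $g$ when $\chi(\gamma)\ne0$, and otherwise keep the coset. If $\chi(G)\ne0$, let $j$ be the last index with $\chi(x_j)\ne0$. Multiply each of $\gamma,x_1,\dots,x_{j-1}$ by the power of $x_j$, with exponent less than $p$, that makes $\chi$ vanish on it. Then replace $x_j$ by $x_j^p$. By downward induction on $b$, the new $x_b,\dots,x_t$ generate $G_b\cap\ker\chi$. So we have described the zeros of $\chi$ by a polycyclic sequence \emph{of the same length}.

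At the end of the series, lift $\gamma$ and all $x_j$ to $Q_i$, and append generators of the vertical loops. This describes the required coset in $Q_i$. The map $f$ extends if and only if some $g$ passes all stages.

\emph{Running time.} Each stage adds only $2^{O(k)}s^{O(1)}$ terms to the sequence. So for each $g$ we compose, invert or lift paths $2^{O(k)}s^{O(1)}$ times. To compose or invert, we extend a map from the product of $A$ with a horn to $A\times\Delta^2$. This means solving at most $k$ linear systems, whose right sides need $s^{O(1)}$ evaluations of the $\kappa_i$. All coefficients in Step 4 are finite. Steps 1--3 involve a bounded number of rounds of integer arithmetic and linear algebra, so their integers have polynomial length. The time for each $g$ is thus $m^{O(k^{11})}s^{O(1)}$. Finally, $m^a\le a^a2^m\le a^as$ for all $a\ge1$, so $m^{O(k^{11})}\le2^{O(k^{12})}s$.
\end{proof}

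\begin{proof}[Proof of Theorem~\ref{t:domain}]
Compute the subcomplex $A$ of Lemma~\ref{l:criterion}, and apply Lemma~\ref{l:ext} with $d=n-1$. For contractible $K$ we have $\beta=0$ and $\tau=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:stable}]
We reduce to a contractible domain. Let $A$ be as in Lemma~\ref{l:criterion}. If it is empty, there is no robust root. Otherwise let $X$ be $K$ with a cone attached along $A$. Define a PL map $F\colon X\to\R^{n+1}$ by $F=(f,1)$ on $K$ and $F=(0,-1)$ at the apex. On the cone its values are $(tf(a),2t-1)$ with $a\in A$ and $0\le t\le1$, so $F$ has no zero.

The straight-line homotopy from $F$ to the map that equals $(0,1)$ on $K$ and $(t(1-t)f(a),2t-1)$ on the cone also avoids zero. So, after normalization, $F$ is homotopic to the collapse $X\to\Sigma A$ followed by the suspension of $f/|f|\colon A\to S^{n-1}$. By the Puppe sequence, $F$ is null-homotopic exactly when this suspension extends over $\Sigma K$. Equivalently, $A\to S^{n-1}\to\Omega S^n$ extends over $K$. By Freudenthal's theorem the pair $(\Omega S^n,S^{n-1})$ is $(2n-3)$-connected. Since $\dim K\le2n-3$, the last condition holds exactly when $f|_A$ extends over $K$ without zeros.

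It therefore suffices to decide whether $F$ extends without zeros over the cone on $X$. This cone is contractible, has $O(s)$ simplices, and has dimension $m+1$ or $m+2$. Apply Lemma~\ref{l:ext} with $d=n$, $\beta=0$ and $\tau=1$. The parameter $k$ grows by at most one.
\end{proof}

\section{Intractability}

\heading{A single simplex.} For an affine map, ROB-SAT is a question about containment of polytopes. Such questions were shown to be hard by Freund and Orlin \cite{FO}. We give a direct reduction that stays in the stable range.

\begin{proof}[Proof of Theorem~\ref{t:hard}]
An affine map $f\colon\Delta^m\to\R^n$ has a $1$-robust root if and only if $[-1,1]^n\subseteq f(\Delta^m)$. Indeed, if a point $y$ of the cube is missed, then $f-y$ has no root. Otherwise, triangulate the polytope $f(\Delta^m)$ and lift its vertices to obtain a continuous section $\eta$ of $f$. If $\max|f-g|\le1$, then $(f-g)\circ\eta$ maps the cube to itself. At a Brouwer fixed point $y$ we have $g(\eta(y))=0$.

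Take an instance of Max-Cut: a multigraph $(V,E)$ and an integer $c\ge0$. Put $t=|V|+|E|$ and $R=t+2c+1$. On $\R^t=\R^V\times\R^E$ consider the norm
\[
\nu(x,z)=\sum_{v\in V}|x_v|+\sum_{uv\in E}|x_u-x_v+z_{uv}| .
\]
Its maximum on $[-1,1]^t$ is $t+2c^*$, where $c^*$ is the size of a maximum cut. The ball $\{\nu\le R\}$ is a unimodular image of a cross-polytope, so it has $2t$ easily computed vertices. Let $\Theta\subseteq\R^3$ be a tetrahedron containing $[-R,R]^3$. Let $f$ send the vertices of a simplex to the $2t+4$ vertices of $\{\nu\le R\}\times\{0\}$ and $\{0\}\times\Theta$. Then $n=t+3$ and $m=2t+3=2n-3$.

If $c^*\le c$, every point $(y,y')\in\R^t\times\R^3$ of the cube has $\nu(y)\le R-1$. It equals $\frac{R-1}R\bigl(\frac R{R-1}y,0\bigr)+\frac1R(0,Ry')$, so it lies in the image of $f$. If $c^*>c$, some point of the cube has $\nu(y)>R$ and is missed. This proves coNP-hardness.

Under ETH, Max-Cut cannot be solved in time $2^{o(|V|+|E|)}$. This follows from the sparsification lemma \cite{IPZ} and the standard linear-size reductions through Not-All-Equal 3-SAT. As $m=O(t)$, the second claim follows.
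\end{proof}

\heading{A fixed torus.} The idea of encoding quadratic Diophantine equations in an extension problem is from \cite{undec}. Here the quadratic part is supplied by the cohomology ring of the torus, and the instance imposes only linear conditions.

\begin{proof}[Proof of Theorem~\ref{t:torus}]
There is $t\ge2$ such that integer solvability is undecidable for systems of equations of degree at most two in $t$ unknowns $\xi_1,\dots,\xi_t$. To see this, fix a Diophantine definition of a nonrecursive set \cite{Matiyasevich} and introduce unknowns for its monomials.

Let $d=n-1$, which is even, and let $K$ be the torus of dimension $(t+1)d$. Use $t+1$ of the standard generators of $H^1(K;\Z)$ as classes $\lambda_0,\dots,\lambda_t$. Split the others into $t+1$ blocks of size $d-1$, with products $\omega_0,\dots,\omega_t$.

Fix $\mu\ge1$ such that every class in $\mu H^{d-1}(K;\Z)$ is induced by a map $K\to S^{d-1}$. For $d=2$ take $\mu=1$. Otherwise take the number $M$ of Theorem~\ref{t:tower} for the odd sphere $S^{d-1}$: a cocycle divisible by $M$, with all $c_i=0$, is a map into $P$, and this map deforms into the sphere.

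Given a system, put $\xi_0=1$ and replace each product $\xi_a\xi_b$ by an unknown $x_{ab}$. Let $\mathcal U\subseteq H^d(K;\Z)$ consist of the classes
\[
u=\mu\sum_{a,b}x_{ab}\,\lambda_a\omega_b,
\]
where $(x_{ab})$ is a symmetric integer matrix with $x_{00}=1$ that satisfies the resulting linear equations. We claim that the system is solvable if and only if some class in $\mathcal U$ is induced by a map $K\to S^d$.

If $u$ is so induced, then $u^2=0$. The classes $\lambda_a$ and $\omega_b$ have odd degree, so the coefficients of $u^2$ are $\pm2\mu^2$ times the $2\times2$ minors of $(x_{ab})$. Hence $x_{ab}=x_{0a}x_{0b}$, and $\xi_a=x_{0a}$ is a solution. Conversely, a solution gives the class $(\sum\xi_a\lambda_a)(\mu\sum\xi_b\omega_b)\in\mathcal U$, which is induced by a map $K\to S^1\times S^{d-1}\to S^d$.

In the monomial basis, $\mathcal U$ is defined by integer linear equations and by conditions that a coordinate be divisible by $\mu$. We express each condition by a $d$-complex $Z$ with maps to $K$ and to $S^d$, so that it holds exactly when the pullbacks to $Z$ of $u$ and of the fundamental class agree.
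\begin{itemize}
\item For an equation $\langle u,z\rangle=c$ with $z\in H_d(K)$, let $Z$ be a connected sum of tori representing $z$, and map it to $S^d$ with degree $c$.
\item For a divisibility condition, remove an open disk from the corresponding coordinate $d$-torus, and attach the boundary to $S^{d-1}$ with degree $\mu$. Collapsing this sphere maps $Z$ to the $d$-torus and induces reduction $\Z\to\Z/\mu$ on $H^d$. Use the constant map to $S^d$.
\end{itemize}
As $\dim K\ge2d+1$, general position embeds these complexes disjointly. So there are a rational subdivision of $K$, a full $d$-dimensional subcomplex $A$, and a simplicial map $\psi$ from $A$ to the boundary $\Sigma$ of a fixed simplex around $0\in\R^n$, such that
\[
\mathcal U=\{u:\ u|_A=\psi^*[\Sigma]\}.
\]
This equality can be checked by linear algebra, so such data can be found by exhaustive search. By Hopf's classification theorem and the claim, $\psi$ extends over $K$ if and only if the system is solvable.

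Let $f$ equal $\psi$ on the vertices of $A$ and $0$ on the other vertices, and fix a positive rational $\alpha\le\min_{y\in\Sigma}|y|$. The subcomplex of Lemma~\ref{l:criterion} is then exactly $A$. Thus $f$ has an $\alpha$-robust root if and only if the system has no solution.
\end{proof}

\section{Nonlinear functions}

As in \cite{FK}, the results transfer to functions that can be approximated by PL maps. Use max-norms, and let $f\colon[0,1]^m\to\R^n$ be $\lambda$-Lipschitz. Put $\rob(f)=0$ if $f$ has no root. Take a grid with $1+\lceil2\lambda/\varepsilon\rceil$ steps in each direction, cut each of its cubes into $m!$ simplices in the standard way, and interpolate values of $f$ known to within $\varepsilon/2$. The resulting PL map $g$ is within $\varepsilon$ of $f$, so $|\rob(f)-\rob(g)|\le\varepsilon$.

By Theorem~\ref{t:domain}, $\rob(f)$ can therefore be approximated to within $\varepsilon$ in time
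\[
2^{O(k^{12})}\bigl(m(2+\lambda/\varepsilon)\bigr)^{O(m)},
\]
times a polynomial in the bit length of a sampled value. This is singly exponential in the number of variables, and it holds for all $m\ge n\ge3$.

\end{document}
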